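\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Tkin}{T_{\mathrm{kin}}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\title[The wave kinetic equation without diagrams]{A Short Derivation of the Wave Kinetic Equation for the Reduced $\beta$-FPUT System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu proved that the spectrum of the reduced $\beta$-Fermi--Pasta--Ulam--Tsingou system with random data follows the wave kinetic equation for $\beta=N^{-\gamma}$, $0<\gamma<1$, up to the time $N^{-\epsilon}\min(N,\beta^{-5/4})$. We give a short, self-contained proof that uses no Feynman diagrams. The Wick polynomials of the solution satisfy a linear hierarchy with five types of terms, and one induction on their operator norms bounds every order of the perturbation series. The remainder is controlled through the symplectic structure. The argument reaches the time $N^{-\epsilon}\min(N,\beta^{-4/3})$, and it allows Lipschitz spectra and any rotation invariant law with finite moments.
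\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $\beta$-FPUT model}
In this paper we give a new proof of the theorem of Wu \cite{Wu} on the \emph{wave kinetic equation} (WKE) for the reduced $\beta$-FPUT system. The underlying chain \cite{FPU} is a ring of $N$ masses joined by springs with potential $\frac\kappa2r^2+\frac\beta4r^4$. In normal modes the cubic force splits into four kinds of terms. Only one of them admits resonances, and the reduced system keeps that one.

\subsubsection{The reduced evolution equation}
Let $\T=\R/\Z$, $\Lambda=N^{-1}\Z\cap(0,1)$ and $\omega_k=2|\sin\pi k|$. The system is
\begin{equation}\label{FPU}\tag{R-FPUT}
i\dot b_k=\omega_kb_k+\frac\beta N\sum_{k_1-k_2+k_3\equiv k}T_{k,1,2,3}\,b_{k_1}\overline{b_{k_2}}\,b_{k_3},\qquad k,k_1,k_2,k_3\in\Lambda,
\end{equation}
where $\equiv$ is equality modulo $1$ and
\[
T_{k,1,2,3}=c_0\,(-1)^{k_1-k_2+k_3-k}\sqrt{\omega_k\omega_{k_1}\omega_{k_2}\omega_{k_3}},\qquad c_0=\frac3{4\kappa^2}.
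\]
A constant factor in $\omega_k$ can be removed by rescaling time and $c_0$. Solutions are global because $\sum_k|b_k|^2$ is conserved.

\subsubsection{The initial data}
Fix a Lipschitz function $\nin:\T\to[0,\infty)$, write $n_k=\nin(k)$, and take
\begin{equation}\label{DAT}\tag{DAT}
b_k(0)=\sqrt{n_k}\,\eta_k .
\end{equation}
The $\eta_k$ are i.i.d.\ with a fixed rotation invariant law on $\mathbb C$, with $\E|\eta_k|^2=1$ and all moments finite. This includes the two laws considered in \cite{Wu}, the standard complex Gaussian and the uniform law on the unit circle.

\subsubsection{The wave kinetic equation}
For $k_2\equiv k_1+k_3-k$, put
\begin{align*}
\Omega&=\omega_k-\omega_{k_1}+\omega_{k_2}-\omega_{k_3},\\
F&=|T_{k,1,2,3}|^2\big(n_{k_1}n_{k_2}n_{k_3}-n_kn_{k_2}n_{k_3}+n_kn_{k_1}n_{k_3}-n_kn_{k_1}n_{k_2}\big).
\end{align*}
The WKE is $\partial_tn=\K(n)$, with time measured in units of $\Tkin=1/(4\pi\beta^2)$, where
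\begin{equation}\label{KIN}\tag{KIN}
\K(\nin)(k)=\int_{\T^2}F\,\boldsymbol\delta(\Omega)\,dk_1\,dk_3 .
\end{equation}
We show in Proposition \ref{prop-conv} that the image of the measure $F\,dk_1dk_3$ under $\Omega$ has a continuous density. The integral \eqref{KIN} is the value of that density at $0$.

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Let $\gamma,\epsilon\in(0,1)$ and $\beta=N^{-\gamma}$, and let $b$ solve \eqref{FPU} with data \eqref{DAT}. For all large $N$ and all $1\le t\le N^{-\epsilon}\min(N,N^{4\gamma/3})$,
\begin{equation}\label{eq-main}
\max_{k\in\Lambda}\Big|\E|b_k(t)|^2-\nin(k)-\frac t{\Tkin}\K(\nin)(k)\Big|\le C\,\frac t{\Tkin}\big(t^{-1/3}+N^{-\epsilon/2}\big),
\end{equation}
where $C$ does not depend on $N$ or $t$.
\end{theorem}

For $t\ge N^{0+}$ the right side is $o(t/\Tkin)$, with a power rate. Since $4/3>5/4$, the theorem contains \cite[Theorem 1.1]{Wu}. Two points of formulation differ. First, the weight $|T_{k,1,2,3}|^2$ is omitted from the displayed collision operator in \cite{Wu}. It is present in the computation of the second iterate in Section 7 there, and in the operator of \cite{VW}, and it has to be included. Second, \eqref{eq-main} concerns the full expectation, so no exceptional event appears in the statement.

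\subsection{Background literature}

\subsubsection{Wave turbulence theory}
Kinetic equations for phonons go back to Peierls \cite{Peierls}. The collision operator of the $\beta$-FPUT chain was analyzed by Lukkarinen and Spohn \cite{LS08}, and \cite{GLM} is a recent survey. For the cubic Schr\"odinger equation in higher dimensions, the WKE was justified on short time scales in \cite{BGHS,CG,DH21} and on the kinetic time scale by Deng and Hani \cite{DH23}.

\subsubsection{One-dimensional models}
Vassilev \cite{Vas} reached the time $\Tkin^{5/8}$ for the MMT model, and Wu \cite{Wu} adapted her counting algorithm to \eqref{FPU}. Deng, Ionescu and Pusateri \cite{DIP} reached the exponent $2/3$ in their work on water waves. Vassilev and Wu \cite{VW} then obtained the time $\Tkin^{2/3}$ for the full $\beta$-FPUT system, and L\"u \cite{Lu} treated a quasilinear MMT model. The exponent in Theorem \ref{main} is thus that of \cite{DIP,VW}, and our contribution is the proof. The works just cited expand in Feynman diagrams and bound them by a counting algorithm on the associated graphs, called molecules.

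\subsubsection{Sources of the method}
Wick polynomials relative to the evolving law were brought into wave kinetic theory by Lukkarinen and Marcozzi \cite{LM}, who used them to derive the WKE formally. Lemma \ref{lem-hier} is a form of their hierarchy. Lukkarinen, Marcozzi and Nota \cite{LMN} bounded the joint cumulants $\E[YW_A]$ in $\ell^2$ by duality, under clustering assumptions. We use the same norm and propagate it in time. A truncated cumulant hierarchy is studied in \cite{LPV}.

The cancellation in \eqref{eq-B} is the operator form of the cancellation of irregular chains in \cite{DH23,Vas}. Removing the mean-field frequency shift is standard, see \cite{LS11}. Our Hilbert space bounds on the interaction are in the spirit of \cite{KM,DNY}, and Lemma \ref{lem-int} is the dyadic argument behind Young integration \cite{Young,Gub}. Comparison with a high order approximate solution follows \cite{CG,DH21}. Inverting a linearized equation by differentiating an approximate solution and using the symplectic form is familiar from KAM theory \cite{LGJV}. We reprove everything that we need from these sources.

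\subsection{Overview of the proof}
We expand the solution in powers of $\beta$, as $z=z^{(0)}+z^{(1)}+\cdots$, and never decompose the iterates $z^{(j)}$ further.
\begin{enumerate}
\item A constant frequency shift is enough. Conservation of energy shows that the true shift stays very close to its initial value.
\item The Wick polynomials $W_m$ of degree $m$ in $z$ satisfy a linear hierarchy whose coefficients are their own covariances. We regard $W_m$ as an operator from $\ell^2$ to the square integrable random variables. Each term of the hierarchy is then a composition of operators.
\item The trivial bound for one time integration is $\beta t$. A one-variable counting estimate improves it to $\beta t^{1/2}$ for three of the operators that occur. If two units of degree are given the weight $t^{1/4}$, every term costs at most $\delta=\beta t^{3/4}$. This induction replaces the couples, the molecules, the splicing of chains and the counting algorithm of \cite{Wu}.
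\item The derivative of $W_m$ with respect to the data solves the same hierarchy, so the Jacobian of the approximate solution is bounded as well. This Jacobian is almost symplectic, and therefore has a bounded inverse. This controls the remainder and replaces the analysis of flower trees.
\item The term of order $\beta^2$ is computed explicitly and gives \eqref{KIN}.
\end{enumerate}

\subsection{Future horizons}
We do not treat the non-resonant terms of the full chain, which are the subject of \cite{VW}. It would be interesting to include them in the hierarchy. It is also natural to ask for longer times, since our bound for the terms of type (II) below uses no oscillation.

\section{Preparations and Main Tools}

\subsection{The frequency shift}
Let $\En_0=N^{-1}\sum_k\omega_kn_k$ and $\alpha=1+2c_0\beta\En_0$, and set $v_k(s)=e^{i\omega_ks}b_k(s/\alpha)$. After renaming $c_0\beta/\alpha$ as $\beta$, we obtain
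\begin{equation}\label{eq-v}
i\dot v_k=\beta\Big(\frac1N\sum_{k_1-k_2+k_3\equiv k}T_{k,1,2,3}\,e^{is\Omega}\,v_{k_1}\overline{v_{k_2}}\,v_{k_3}-2\En_0\omega_kv_k\Big),
\end{equation}
now with $c_0=1$. The time $t$ becomes $\alpha t$, so $\beta^2t$ is multiplied by $c_0^2(1+O(\beta))$. The function $\K(\nin)$ is bounded and proportional to $c_0^2$, and $\beta\le N^{-3\epsilon/4}$ whenever the range of $t$ in the theorem is not empty. It therefore suffices to prove \eqref{eq-main} for $v$, with $c_0=1$, under the assumptions
\begin{equation}\label{eq-range}
1\le t\lesssim N^{1-\epsilon},\qquad \beta\gtrsim N^{-1},\qquad \delta:=\beta t^{3/4}\lesssim N^{-3\epsilon/4}.
\end{equation}
From now on $t$ is fixed, $s\in[0,t]$, and $N$ is large, so that $t\le N$ and $\delta\le1$. We put $\mu=t^{1/4}$. Then
\begin{equation}\label{eq-mu}
\beta t=\mu\delta,\qquad \beta t^{1/2}=\mu^{-1}\delta,\qquad \beta^2t=\mu^{-2}\delta^2 .
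\end{equation}
We write $X\lesssim Y$ for $X\le CY$, and $X\preceq Y$ for $X\le C(\log N)^CY$. The constants may depend on the fixed data and on the degrees and orders introduced below. They never depend on $N$, $t$ or the wavenumbers.

Equation \eqref{eq-v} is Hamiltonian. For $x=0,\dots,N-1$ let
\[
u_x=N^{-1/2}\sum_{k\in\Lambda}\sqrt{\omega_k}\,e^{i\pi k(2x+1)-i\omega_ks}\,v_k,\qquad H_s=\frac12\sum_x\big(|u_x|^2-2\En_0\big)^2 .
\]
Then \eqref{eq-v} reads $i\dot v_k=\beta\,\partial H_s/\partial\overline{v_k}$. The variables $e^{-i\omega_ks}v_k$ solve an autonomous system with Hamiltonian $\sum_x|u_x|^2+\beta H_s$. Hence
\begin{equation}\label{eq-energy}
\sum_x\Big(|u_x|^2+\frac\beta2\big(|u_x|^2-2\En_0\big)^2\Big)\quad\text{is conserved.}
\end{equation}

\subsection{The interaction tensor}
Let $\X=\Lambda\times\{\pm1\}$. For $a=(k_a,\zeta_a)\in\X$, put $\bar a=(k_a,-\zeta_a)$, $\omega_a=\omega_{k_a}$ and $n_a=n_{k_a}$. Write $v_{(k,+)}=v_k$ and $v_{(k,-)}=\overline{v_k}$. Then \eqref{eq-v} becomes
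\begin{equation}\label{eq-P}
\dot v_a=\beta P_a(s,v),\qquad P_a(s,v)=-i\zeta_a\Big(\sum_{b,c,d\in\X}V_{\bar abcd}(s)\,v_bv_cv_d-2\En_0\omega_av_a\Big).
\end{equation}
Here $V$ is the symmetric tensor
\[
V_{abcd}(s)=\frac1{3N}\,(-1)^{\sum\zeta k}\sqrt{\omega_a\omega_b\omega_c\omega_d}\;e^{-is\sum\zeta\omega}\quad\text{if }\textstyle\sum\zeta=0\text{ and }\sum\zeta k\equiv0,
\]
and $V_{abcd}=0$ otherwise, the sums running over the four indices. Any three indices of a nonzero entry determine the fourth.

We view $V_{\bar abcd}$ as a matrix in three ways:
\begin{itemize}
\item $V_{3\to1}$ has rows $a$ and columns $(b,c,d)$;
\item $V_{2\to2}$ has rows $(a,d)$ and columns $(b,c)$;
\item $V_{1\to3}$ has rows $(a,c,d)$ and columns $b$.
\end{itemize}
We also need the matrix with rows $(a,a')$ and columns $(b,c)$ given by
\begin{equation}\label{eq-B}
B_{aa',bc}=(\zeta_an_{a'}+\zeta_{a'}n_a)\,V_{\bar a\bar a'bc}.
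\end{equation}
For opposite signs the prefactor is a difference of two values of $\nin$. Throughout, tensors carry the $\ell^2$ norm and matrices carry the operator norm.

\subsection{Wick polynomials}
Let $z=\sum_{j\ge0}z^{(j)}$ be the solution of \eqref{eq-P} as a formal power series in $\beta$, with the data \eqref{DAT}. For any formal series $X$, we write $X^{(j)}$ for its term of \emph{order} $j$, including the factor $\beta^j$. Thus
\[
z^{(0)}=v(0),\qquad z^{(j)}(s)=\beta\int_0^sP(s',z(s'))^{(j-1)}\,ds',
\]
and each $z^{(j)}$ is a polynomial in the data. Expectations are taken term by term. Identities between formal series, such as \eqref{eq-energy} for $z$, hold order by order, so no question of convergence arises.

The equation and the law of the data are invariant under $z_k\mapsto e^{i(\theta+2\pi kx)}z_k$ for $\theta\in\R$ and $x\in\Z$. Hence odd moments of $z$ vanish, and $\E z_cz_d=0$ unless $d=\bar c$. We set
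\[
\En(s)=\frac1N\sum_k\omega_k\,\E|z_k(s)|^2,\qquad\text{so that }\En^{(0)}=\En_0 .
\]

For formal variables $\xi=(\xi_a)_{a\in\X}$ and a tuple $A=(a_1,\dots,a_m)$, define the \emph{Wick polynomial} $W_A$ of \emph{degree} $m$ by
\[
Z=\E e^{\xi\cdot z},\qquad \W=e^{\xi\cdot z}/Z,\qquad W_A=\partial_{\xi_{a_1}}\cdots\partial_{\xi_{a_m}}\W\big|_{\xi=0}.
\]
For example, $W_a=z_a$ and $W_{cd}=z_cz_d-\E z_cz_d$. Since $\E\W=1$, every $W_A$ with $m\ge1$ is centered. Put
\[
G_{R,R'}=\E[W_RW_{R'}].
\]
Since $Z$ is even in $\xi$, the polynomial $W_A$ has the parity of its degree. So $G_{R,R'}=0$ unless $|R|+|R'|$ is even.

\subsection{The hierarchy}
Let $\partial$ denote the derivative with respect to any one of the variables $z_a(0)$, with the deterministic series $Z$ held fixed.

\begin{lemma}\label{lem-hier}
Both $\Gamma=W$ and $\Gamma=\partial W$ satisfy, for every nonempty tuple $A$,
\begin{equation}\label{eq-hier}
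\begin{split}
\dot\Gamma_A=-i\beta\sum_{a\in A}\zeta_a\Big\{&\sum_{b,c,d}V_{\bar abcd}\,\Gamma_{A'bcd}+2\omega_a(\En-\En_0)\Gamma_A\\
&+3\sum_{\substack{A'=R\sqcup S\\R\ne\emptyset}}\sum_{b,c,d}V_{\bar abcd}\big(G_{R,d}\,\Gamma_{Sbc}+G_{R,cd}\,\Gamma_{Sb}\big)\Big\}.
\end{split}
\end{equation}
Here $a$ runs over the positions of $A$, the tuple $A'$ is $A$ with that position removed, and $R\sqcup S$ runs over the splittings of the positions of $A'$.
\end{lemma}

\begin{proof}
We have $P_a(z)e^{\xi\cdot z}=P_a(\partial_\xi)(Z\W)$. Apply the Leibniz rule and divide by $Z$. With $\sigma$ running over multi-indices, this gives
\[
P_a(z)\,\W=\sum_\sigma\frac1{\sigma!}\,\E\big[(\partial_z^\sigma P_a)(z)\,\W\big]\,\partial_\xi^\sigma\W .
\]
Differentiating the definition of $\W$ in time gives
\[
\dot\W=\beta\sum_a\xi_a\big(P_a\W-\E[P_a\W]\,\W\big),
\]
in which the term $\sigma=0$ cancels. Now use $z_cz_d=W_{cd}+\E z_cz_d$ and
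\[
3\sum_{c,d}V_{\bar abcd}\,\E z_cz_d=2\omega_a\En\,\mathbf 1_{b=a}.
\]
We find that $\dot\W$ equals $-i\beta\sum_a\zeta_a\xi_a$ times
\[
\sum_{b,c,d}V_{\bar abcd}\Big(\partial_{\xi_b}\partial_{\xi_c}\partial_{\xi_d}+3\,\E[W_d\W]\,\partial_{\xi_b}\partial_{\xi_c}+3\,\E[W_{cd}\W]\,\partial_{\xi_b}\Big)\W+2\omega_a(\En-\En_0)\,\partial_{\xi_a}\W .
\]
Differentiating at $\xi=0$ gives \eqref{eq-hier} for $W$. The terms with $R=\emptyset$ vanish because $W_d$ and $W_{cd}$ are centered. The identity holds for every value of $z(0)$ and its coefficients are deterministic, so we may apply $\partial$ to it.
\end{proof}

Write $\Gamma_m=(\Gamma_A)_{A\in\X^m}$, and let $G_{\nu,r}$ be the matrix $(G_{R,R'})_{|R|=\nu,|R'|=r}$. Up to bounded factors, permutations of indices and tensor products with the identity, $\beta^{-1}\dot\Gamma_m$ is a sum of boundedly many terms of five types:
\[
\begin{array}{lll}
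\text{(I)}&V_{3\to1}\Gamma_{m+2},&\\[2pt]
\text{(II)}&G_{\nu,1}V_{2\to2}\Gamma_{m+1-\nu},&\nu<m\text{ odd, with }G_{1,1}^{(0)}\text{ left out},\\[2pt]
\text{(III)}&B\,\Gamma_m,&m\ge2,\\[2pt]
\text{(IV)}&G_{\nu,2}V_{1\to3}\Gamma_{m-\nu},&2\le\nu<m\text{ even},\\[2pt]
\text{(V)}&(\En-\En_0)\Gamma_m.&
\end{array}
\]
Type (III) collects what was left out of (II). Indeed $G^{(0)}_{a',d}=n_{a'}\mathbf 1_{d=\bar a'}$. For two positions $a,a'$ of $A$, the term of $a$ with $R=(a')$ and the term of $a'$ with $R=(a)$ therefore add up to $-3i\beta\sum_{b,c}B_{aa',bc}\Gamma_{Sbc}$.

Finally, we regard $W_m$ as the operator $f\mapsto\sum_Af_AW_A$ from $\ell^2(\X^m)$ to the space $L^2$ of square integrable random variables. By duality and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-dual}
\|W_m^{(j)}\|=\sup_{\|Y\|_{L^2}\le1}\big\|\E[YW_m^{(j)}]\big\|,\qquad
\|G_{\nu,r}^{(j)}\|\le\sum_{l=0}^j\|W_\nu^{(l)}\|\,\|W_r^{(j-l)}\| .
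\end{equation}

\section{Main Estimates}

\subsection{The integral estimate}
For a function $f$ on $[0,t]$ with values in a normed space, let
\[
\|f\|_*=\sup_s\|f(s)\|+\sup_{s\ne s'}\Big(\frac t{|s-s'|}\Big)^{1/2}\|f(s)-f(s')\| .
\]
This norm is submultiplicative. Hence \eqref{eq-dual} also holds for $\|\cdot\|_*$, the first relation up to a factor of $2$. We have the trivial bound
\begin{equation}\label{eq-trivial}
\Big\|\int_0^\cdot f\,ds\Big\|_*\le2t\sup_s\|f(s)\| .
\end{equation}
Oscillation improves it as follows.

\begin{lemma}\label{lem-int}
Let $U(s)$ be a continuous matrix function such that
\begin{equation}\label{eq-osc}
\|U(s)\|\lesssim1,\qquad \Big\|\int_IU(s)\,ds\Big\|\preceq|I|^{1/2}\quad\text{for every interval }I\subset[0,t].
\end{equation}
Then, for matrix or vector functions $f,g$ of compatible sizes,
\[
\Big\|\int_0^\cdot fUg\,ds\Big\|_*\preceq t^{1/2}\|f\|_*\|g\|_* .
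\]
\end{lemma}

\begin{proof}
Assume $\|f\|_*=\|g\|_*=1$, and let $I$ have length $\tau$. Cut $I$ into $2^l$ equal intervals $I'$ with left endpoints $s_{I'}$, and set
\[
S_l=\sum_{I'}f(s_{I'})\Big(\int_{I'}U\Big)g(s_{I'}).
\]
Then $\|S_0\|\preceq\tau^{1/2}$. Passing from $l$ to $l+1$ changes only the evaluation point on the right half of each $I'$. So, uniformly in $l$,
\[
\|S_{l+1}-S_l\|\preceq2^l\,(2^{-l}\tau)^{1/2}(2^{-l}\tau/t)^{1/2}\le\tau^{1/2}.
\]
Also $\|\int_IfUg-S_l\|\lesssim\tau2^{-l/2}\le\tau^{1/2}$ as soon as $2^l\ge N$. Summing $O(\log N)$ terms gives $\|\int_IfUg\|\preceq\tau^{1/2}$, which is the claim.
\end{proof}

\subsection{Bounds on the interaction and on the iterates}

\begin{proposition}[Bounds on the interaction]\label{prop-V}
The matrices $V_{3\to1}$, $V_{1\to3}$ and $B$ satisfy \eqref{eq-osc}. Moreover $\|V_{2\to2}(s)\|\lesssim1$.
\end{proposition}

Define the weights
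\[
w_m=\mu^{\lfloor m/2\rfloor-1},\qquad\text{so that}\quad w_1=\mu^{-1},\quad w_2=w_3=1,\quad w_{m+2}=\mu w_m .
\]

\begin{proposition}[Bounds on the iterates]\label{prop-W}
We have
\begin{align}
\|W_m^{(j)}\|_*&\preceq w_m\delta^j&&(m\ge1,\ j\ge0,\ (m,j)\ne(1,0)),\label{eq-W}\\
\big|(\E|z_k(t)|^2)^{(j)}\big|&\preceq\beta^2t\,\delta^{j-2}&&(j\ge1),\label{eq-spec}\\
\big\|\sup_s\big(|z_a^{(j)}|+|\partial z_a^{(j)}|\big)\big\|_{L^2}&\preceq\mu\,\delta^j&&(j\ge0).\label{eq-sup}
\end{align}
\end{proposition}

Fix an integer $L\ge3$, depending only on $\epsilon$, such that $\delta^L\le N^{-100}$.

\begin{proposition}[Bound on the remainder]\label{prop-rem}
Uniformly in $k\in\Lambda$,
\[
\E|v_k(t)|^2=\sum_{j=0}^L(\E|z_k(t)|^2)^{(j)}+O(N^{-5}).
\]
\end{proposition}

\subsection{Plan for the rest of the paper}
Propositions \ref{prop-V}, \ref{prop-W} and \ref{prop-rem} are proved in Sections \ref{sec-count}, \ref{sec-wick} and \ref{sec-rem} respectively. Section \ref{sec-count} also contains the passage from sums to the collision integral. Theorem \ref{main} is proved in Section \ref{sec-main}.

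\section{Counting Estimates}\label{sec-count}

Let $|h|_\T$ be the distance from $h$ to $\Z$, and let $\Phi_I(y)=\int_Ie^{isy}\,ds$. The function $|\Phi_I|^2$ has integral $2\pi|I|$ over $\R$. Its supremum and total variation are $O(|I|^2)$. We will use the fact that a Riemann sum of mesh $1/N$ on $[0,1]$ differs from the integral by at most $1/N$ times the total variation.

For $p,q\in(0,1)$, concavity of the sine gives
\begin{equation}\label{eq-vel}
|\omega'_p-\omega'_q|=4\pi\sin\frac{\pi(p+q)}2\,\Big|\sin\frac{\pi(p-q)}2\Big|\gtrsim|p-q|\,(\omega_p+\omega_q).
\end{equation}
For $h\in\T$, consider the two phases
\[
\phi_h(p)=\omega_p-\omega_q\ \text{ with }q\equiv p+h,\qquad \psi_h(p)=\omega_p+\omega_q\ \text{ with }q\equiv h-p,
\]
where $q=q(p)\in[0,1)$. Each has derivative $\omega'_p-\omega'_q$, so each is monotone on boundedly many intervals covering $[0,1]$. In the first case $|p-q|\ge|h|_\T$. We parametrize an interaction by
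\begin{equation}\label{eq-param}
(k_1,k_2,k_3)\equiv(p,\,p+h,\,k+h),\qquad\text{so that}\quad\Omega=\phi_h(k)-\phi_h(p).
\end{equation}

\begin{lemma}\label{lem-count}
Let $\chi$ be $\phi_h$ or $\psi_h$. For $0<r\le1$, $y\in\R$ and $|I|\le N$,
\[
\frac1N\sum_{p\in\Lambda:\ |p-q(p)|\ge r}\omega_p\,|\Phi_I(y-\chi(p))|^2\lesssim\frac{|I|}r .
\]
\end{lemma}

\begin{proof}
The condition $|p-q(p)|\ge r$ defines a union of boundedly many intervals. The summand has total variation $O(|I|^2)$, so replacing the sum by an integral costs $O(|I|^2/N)=O(|I|)$. On these intervals $\omega_p\lesssim|\chi'(p)|/r$ by \eqref{eq-vel}. Change variables to $\chi$ on each interval of monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-V}]
The matrices $V_{2\to2}$ and $B$ have $O(N)$ nonzero entries in each row and column, each of size $O(1/N)$. They are bounded by Schur's test.

The rows of $V_{3\to1}$ have disjoint supports. Hence its norm, and that of its time integral, is the largest $\ell^2$ norm of a row. A row has $O(N^2)$ nonzero entries, so $\|V_{3\to1}(s)\|\lesssim1$. By \eqref{eq-param} and Lemma \ref{lem-count} with $r=|h|_\T$,
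\[
\Big\|\int_IV_{3\to1}\Big\|^2\lesssim\max_k\frac1{N^2}\sum_{h,p}\omega_p|\Phi_I(\Omega)|^2\lesssim\frac{|I|^2}N+\frac1N\sum_{h\not\equiv0}\frac{|I|}{|h|_\T}\lesssim|I|\log N .
\]
Up to relabeling, $V_{1\to3}$ is the transpose of $V_{3\to1}$, so it obeys the same bounds.

The matrix $B$ is block diagonal. Its blocks are labeled by $\zeta_a+\zeta_{a'}$ and by $\zeta_ak_a+\zeta_{a'}k_{a'}$ modulo $1$. We bound the squared Hilbert--Schmidt norm of each block of $\int_IB$.

If the signs are opposite, then up to order the rows have wavenumbers $(k,k+h)$ and the columns have $(p,p+h)$. The prefactor in \eqref{eq-B} is $\pm(n_{k+h}-n_k)=O(|h|_\T)$. So the block vanishes for $h\equiv0$, and otherwise Lemma \ref{lem-count} gives the bound
\[
\frac{|h|_\T^2}{N^2}\sum_{k,p}\omega_p\,|\Phi_I(\phi_h(k)-\phi_h(p))|^2\lesssim|h|_\T|I|\le|I| .
\]

If the signs are equal, the rows have wavenumbers $(k,h-k)$ and the columns have $(p,h-p)$. We must bound
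\[
\frac1{N^2}\sum_{k,p}\omega_k\omega_p\,|\Phi_I(\psi_h(k)-\psi_h(p))|^2 .
\]
By symmetry we may restrict to $|p-q(p)|\ge|k-q(k)|$. The last quantity is at least $|2k-h|_\T$. Summing first in $p$ by Lemma \ref{lem-count}, we obtain
\[
\frac1N\sum_k\min\Big(|I|^2,\frac{|I|}{|2k-h|_\T}\Big)\lesssim|I|\log N .\qedhere
\]
\end{proof}

\begin{proposition}[Convergence to the collision integral]\label{prop-conv}
The image of $F\,dk_1dk_3$ under $\Omega$ has a density $\rho_k$ that is bounded and H\"older continuous of exponent $1/3$, uniformly in $k$. With $\K(\nin)(k)=\rho_k(0)$, we have
\[
\frac1{N^2}\sum_{k_1-k_2+k_3\equiv k}F\,|\Phi_{[0,t]}(\Omega)|^2=2\pi t\,\K(\nin)(k)+O\big(t^{2/3}+t^2/N\big).
\]
\end{proposition}

\begin{proof}
Use the variables \eqref{eq-param}, with $h\in(0,1)$ and $q\equiv p+h$. The function $F$ is $\omega_p\omega_q$ times a Lipschitz function that vanishes at $h\equiv0$. Therefore
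\[
|F|\lesssim|h|_\T\,\omega_p\omega_q,\qquad|\partial_pF|\lesssim\omega_p+\omega_q .
\]
By \eqref{eq-vel}, $|\phi_h'|\gtrsim|h|_\T(\omega_p+\omega_q)$. Thus $\phi_h$ maps each of the arcs $(0,1-h)$ and $(1-h,1)$ bijectively onto $(-\omega_h,\omega_h)$. On either arc $|\phi_h''|\lesssim1$, so the function $g=F/|\phi_h'|$ satisfies
\[
|g|\lesssim\min(\omega_p,\omega_q),\qquad|\partial_pg|\lesssim|h|_\T^{-1}.
\]
In particular $g$ vanishes at the ends of the arc. Integrating the lower bound on $|\phi_h'|$, we also get $|\phi_h(p)-\phi_h(p')|\gtrsim|h|_\T|p-p'|^2$ on the arc.

For fixed $h$, the image of $F\,dp$ under $\Omega$ has a density $\rho_{k,h}(y)$. It is the sum of $g(p)$ over the solutions of $\phi_h(p)=\phi_h(k)-y$, of which there is at most one on each arc. By the preceding bounds, $\rho_{k,h}$ is bounded and
\[
|\rho_{k,h}(y)-\rho_{k,h}(y')|\lesssim\min\big(1,\,|y-y'|^{1/2}|h|_\T^{-3/2}\big)\qquad(y,y'\in\R).
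\]
Integrating in $h$ proves the first assertion, with $\rho_k=\int_0^1\rho_{k,h}\,dh$.

Since $F$ vanishes when a wavenumber is $0$, the sum in the statement is a full Riemann sum in $(p,h)$. In each of these variables $\Omega$ is monotone on boundedly many intervals, so the summand has total variation $O(t^2)$. Up to $O(t^2/N)$, the sum therefore equals $\int\rho_k|\Phi_{[0,t]}|^2\,dy$. To conclude, use
\[
\int|\Phi_{[0,t]}(y)|^2\,dy=2\pi t,\qquad\int|y|^{1/3}|\Phi_{[0,t]}(y)|^2\,dy\lesssim t^{2/3}.\qedhere
\]
\end{proof}

\section{Bounds on Wick Polynomials}\label{sec-wick}

In this section we prove Proposition \ref{prop-W}.

\subsection{Order zero}
At order zero $\W$ is a product over $k\in\Lambda$. Hence $W_A^{(0)}$ is a product of independent centered factors with bounded second moments, one for each wavenumber occurring in $A$. It follows that $W_A^{(0)}$ and $W_{\tilde A}^{(0)}$ are orthogonal unless $A$ and $\tilde A$ involve the same set of wavenumbers. The Gram matrix of $W_m^{(0)}$ thus has $O(1)$ nonzero entries in each row, all of size $O(1)$. By Schur's test,
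\begin{equation}\label{eq-zero}
\|W_m^{(0)}\|\lesssim1\qquad(m\ge1).
\end{equation}
Since $W_m^{(0)}$ is constant in time and $w_m\ge1$ for $m\ge2$, this is \eqref{eq-W} for $j=0$.

\subsection{The inductive step}
We call a deterministic solution $\Gamma$ of \eqref{eq-hier} \emph{admissible} if $\Gamma^{(j)}(0)=0$ for all $j\ge1$, and its constant term satisfies:
\begin{itemize}
\item $\|\Gamma_1^{(0)}\|\lesssim\mu$;
\item $\|\Gamma_m^{(0)}\|\lesssim w_m$ for $m=2$ and for $m\ge4$;
\item either $\|\Gamma_3^{(0)}\|\lesssim1$, or $\|\Gamma_3^{(0)}\|\lesssim\mu$ and $\Gamma_3^{(0)}$ is supported on indices with one fixed wavenumber.
\end{itemize}
The second alternative in the last condition is needed only for non-Gaussian data.

\begin{lemma}\label{lem-step}
Let $j\ge1$, and suppose that \eqref{eq-W} holds at all orders less than $j$. Then every admissible $\Gamma$ satisfies $\|\Gamma_m^{(j)}\|_*\preceq w_m\delta^j$ for all $m\ge1$.
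\end{lemma}

\begin{proof}
By induction we may assume the conclusion at the orders $1,\dots,j-1$.

\emph{Step 1: the coefficients.} Let $l<j$. By the hypothesis and \eqref{eq-zero}, we have $\|W_1^{(l)}\|_*+\|W_2^{(l)}\|_*\preceq\delta^l$. Hence \eqref{eq-dual} gives
\begin{equation}\label{eq-G}
\|G_{\nu,1}^{(l)}\|_*\preceq w_\nu\delta^l\quad\text{for }(\nu,l)\ne(1,0),\qquad\|G_{\nu,2}^{(l)}\|_*\preceq w_\nu\delta^l\quad\text{for }\nu\ge2 .
\end{equation}
For $\nu=1$ we used that one of the two factors in \eqref{eq-dual} has positive order.

Next, define $u_x$ in terms of $z$. Then $\E|u_x|^2=\En$, and $|u_x|^2-\En=W_2f_x$ for a deterministic tensor $f_x(s)$ with $\|f_x\|\le2$. The expectation of \eqref{eq-energy} shows that
\[
\En+\frac\beta2\Big(\frac1N\sum_x\E(W_2f_x)^2+(\En-2\En_0)^2\Big)
\]
does not depend on $s$. The term of order $l$ of the bracket is $\preceq\delta^l$, by the bounds on $W_1$ and $W_2$. Since $\En^{(l)}(0)=0$ for $l\ge1$, we obtain
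\begin{equation}\label{eq-E}
\sup_s|\En^{(l)}(s)|\preceq\beta\,\delta^{l-1}\qquad(1\le l<j).
\end{equation}

\emph{Step 2: the five types.} Integrate the part of order $j$ of \eqref{eq-hier}. Each term consists of the factor $\beta$, an input $\Gamma_r^{(l)}$ with $l<j$, and a coefficient of order $j-1-l$. Suppose first that
\begin{equation}\label{eq-input}
\|\Gamma_r^{(l)}\|_*\preceq w_r\delta^l .
\end{equation}
For types (I), (III) and (IV) we use Lemma \ref{lem-int} and Proposition \ref{prop-V}. For types (II) and (V) we use the trivial bound \eqref{eq-trivial}. In types (II) and (IV) we have $w_m=\mu w_\nu w_r$. By \eqref{eq-G}, \eqref{eq-E} and \eqref{eq-mu}, the contributions to $\|\Gamma_m^{(j)}\|_*$ are bounded, up to logarithms, as follows:
\[
\begin{array}{lll}
\text{(I)}&\beta t^{1/2}\,w_{m+2}\,\delta^{j-1}&=\ w_m\delta^j,\\[3pt]
\text{(II)}&\beta t\,w_\nu w_r\,\delta^{j-1}&=\ w_m\delta^j,\\[3pt]
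\text{(III)}&\beta t^{1/2}\,w_m\,\delta^{j-1}&=\ \mu^{-1}w_m\delta^j,\\[3pt]
\text{(IV)}&\beta t^{1/2}\,w_\nu w_r\,\delta^{j-1}&=\ \mu^{-2}w_m\delta^j,\\[3pt]
\text{(V)}&\beta t\cdot\beta\,w_m\,\delta^{j-2}&=\ \mu^{-2}w_m\delta^j.
\end{array}
\]

\emph{Step 3: the two exceptional inputs.} The bound \eqref{eq-input} can fail only for $\Gamma_1^{(0)}$ and $\Gamma_3^{(0)}$. The input $\Gamma_1^{(0)}$ exceeds it by at most a factor $\mu^2$. It occurs only in types (IV) and (V), which have this factor to spare.

The input $\Gamma_3^{(0)}$ exceeds it by at most a factor $\mu$, which types (III), (IV) and (V) have to spare. When it does exceed it, it is supported on one wavenumber. Then $V_{3\to1}\Gamma_3^{(0)}$ has $O(1)$ nonzero entries and $V_{2\to2}\Gamma_3^{(0)}$ has $O(N)$, all of size $O(\mu/N)$. In type (I), where $m=j=1$, the trivial bound \eqref{eq-trivial} gives $\beta t\mu/N\le\beta\mu\le w_1\delta$. In type (II) we have $\|V_{2\to2}\Gamma_3^{(0)}\|\lesssim\mu N^{-1/2}\le w_3$, so the bound of Step 2 still holds.
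\end{proof}

\subsection{Three applications}

\begin{proof}[Proof of Proposition \ref{prop-W}]
Let $Y$ be a random variable, independent of $s$ and $\beta$. Since \eqref{eq-hier} is linear with deterministic coefficients, it is solved by $\E[YW]$ and by $\E[Y\partial W]$. In both cases the terms of positive order vanish at $s=0$.

\emph{Proof of \eqref{eq-W}.} If $\|Y\|_{L^2}\le1$, then $\Gamma=\E[YW]$ is admissible by \eqref{eq-zero}, uniformly in $Y$. Lemma \ref{lem-step} and \eqref{eq-dual} give \eqref{eq-W} by induction on $j$. In particular, Lemma \ref{lem-step} now applies at every order.

\emph{Proof of \eqref{eq-spec}.} Take $\Gamma=\mu\,\E[\overline{z_k(0)}\,W]$. By independence, $\Gamma_m^{(0)}$ is supported on indices with wavenumber $k$. It has norm $O(\mu)$ and vanishes for even $m$. Since $w_m\ge\mu$ for $m\ge4$, this solution is admissible. The case $m=1$ of Lemma \ref{lem-step} gives
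\[
\big|\E\,\overline{z_k^{(0)}}z_k^{(j)}\big|\preceq\mu^{-2}\delta^j\qquad(j\ge1).
\]
For $0<l<j$, the same bound holds for $\E\,\overline{z_k^{(l)}}z_k^{(j-l)}$, by \eqref{eq-W} with $m=1$. Summing over $l$ and using \eqref{eq-mu} gives \eqref{eq-spec}.

\emph{Proof of \eqref{eq-sup}.} The case $j=0$ is clear. If $\partial$ is the derivative in $z_b(0)$, then $\partial\W^{(0)}=\xi_b\W^{(0)}$. So $\partial W_m^{(0)}$ is a sum of $m$ permuted copies of $\mathbf 1_b\otimes W_{m-1}^{(0)}$, and has norm $O(1)$. Hence $\E[Y\partial W]$ is admissible for $\|Y\|_{L^2}\le1$.

For both $\Gamma=\E[YW]$ and $\Gamma=\E[Y\partial W]$, we thus have $\|\Gamma_1^{(l)}\|+\|\Gamma_3^{(l)}\|\preceq\delta^l$ for all $l\ge0$. The equation for $\Gamma_1$ contains only types (I) and (V), so $\|\dot\Gamma_1^{(j)}(s)\|\preceq\beta\delta^{j-1}$ for $j\ge1$. Taking the supremum over $Y$ gives
\[
\|\dot z_a^{(j)}(s)\|_{L^2}+\|\partial\dot z_a^{(j)}(s)\|_{L^2}\preceq\beta\delta^{j-1}.
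\]
Integrate over $[0,t]$ and use $\beta t=\mu\delta$.
\end{proof}

\section{The Remainder}\label{sec-rem}

In this section we identify $\mathbb C^\Lambda$ with a real Euclidean space, and $J$ is the matrix of multiplication by $i$. A prime denotes the Jacobian with respect to the initial data.

\begin{proof}[Proof of Proposition \ref{prop-rem}]
Let
\[
M=1+\sum_{j\le L}\delta^{-j}\sup_s\big(\|z^{(j)}(s)\|+\|z^{(j)}(s)'\|\big).
\]
Summing \eqref{eq-sup} over the entries gives $\|M\|_{L^2}\lesssim N^2$. So the event $M>N^8$ has probability $O(N^{-12})$. Until the last paragraph we work on its complement.

Put $\tilde z=\sum_{j\le L}z^{(j)}$ and $D=\tilde z'$, so that $\|\tilde z\|,\|D\|\le M$. We have
\[
\dot{\tilde z}=\beta P(s,\tilde z)-\mathcal R,
\]
where $\mathcal R$ consists of the terms of $\beta P(s,\tilde z)$ of order greater than $L$. Since $V_{3\to1}$ is bounded,
\[
\|\mathcal R\|+\|\mathcal R'\|\lesssim M^3\delta^L .
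\]
Let $\mathcal L(s)$ be the derivative of $\beta P(s,\cdot)$ at $\tilde z(s)$. Then $\dot D=\mathcal LD-\mathcal R'$, and $D(0)$ is the identity. The equation is Hamiltonian, so $\mathcal L$ is $J$ times a symmetric matrix, and $\mathcal L^TJ+J\mathcal L=0$. It follows that
\[
\Big\|\frac d{ds}D^TJD\Big\|\lesssim M^4\delta^L,\qquad\text{and hence}\quad\|D^TJD-J\|\le\frac12\quad\text{on }[0,t].
\]
Therefore $D^TJ$ is invertible, and its inverse $D(D^TJD)^{-1}$ has norm at most $2M$.

Let $y=v-\tilde z$, so that $y(0)=0$. As long as $\|y\|\le1$, we have $\dot y=\mathcal Ly+\mathcal R+O(M\|y\|^2)$. The terms containing $\mathcal L$ cancel again:
\[
\frac d{ds}D^TJy=-(\mathcal R')^TJy+D^TJ\big(\mathcal R+O(M\|y\|^2)\big)=O\big(M^4\delta^L+M^2\|y\|^2\big).
\]
Integrate, invert $D^TJ$, and use $t\le N$, $M\le N^8$ and $\delta^L\le N^{-100}$. We obtain
\[
\|y(s)\|\lesssim N^{-59}+N^{25}\sup_{s'\le s}\|y(s')\|^2 .
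\]
By continuity, $\|y\|\le N^{-50}$ on all of $[0,t]$.

Now set $Q=\sum_{j\le L}(|z_k(t)|^2)^{(j)}$. When $M\le N^8$,
\[
\big||v_k(t)|^2-Q\big|\lesssim MN^{-50}+M^2\delta^L\lesssim N^{-42}.
\]
On the exceptional event we use two crude bounds. Conservation of $\sum_k|v_k|^2$ gives $\||v_k(t)|^2\|_{L^2}\lesssim N$. Also $\|Q\|_{L^2}\preceq1$ by \eqref{eq-W}, because $|z_k|^2=W_{a\bar a}+G_{a,\bar a}$ for $a=(k,+)$. By the Cauchy--Schwarz inequality, that event contributes $O(N\cdot N^{-6})$ to $\E|v_k(t)|^2-\E Q$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop-rem}, \eqref{eq-spec} and \eqref{eq-range},
\begin{equation}\label{eq-three}
\E|v_k(t)|^2=n_k+\mathcal S_1+\mathcal S_2+O\big(\beta^2t\,N^{-\epsilon/2}\big),\qquad\mathcal S_j=(\E|z_k(t)|^2)^{(j)} .
\end{equation}

\emph{Order one.} At time $0$, the moment $\E\,\overline{z_k}z_{k_1}\overline{z_{k_2}}z_{k_3}$ vanishes unless $\{k_1,k_3\}=\{k,k_2\}$. In that case it is real and $\Omega=0$. So $\E\,\overline{z_k^{(0)}}z_k^{(1)}$ is purely imaginary, and $\mathcal S_1=0$.

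\emph{Order two: reduction to Gaussian data.} We have
\[
\mathcal S_2=\E|z_k^{(1)}|^2+2\operatorname{Re}\E\,\overline{z_k^{(0)}}z_k^{(2)} .
\]
Expand the iterates, and consider a part in which the cubic term of \eqref{eq-v} is used $\nu\in\{0,1,2\}$ times. It is a sum of moments of $2\nu+2$ initial amplitudes, with coefficients $O(\beta^2t^2N^{-\nu})$. Such a moment vanishes unless every wavenumber occurs an even number of times. It does not depend on the law of $\eta_k$ if every wavenumber occurs exactly twice.

In the remaining case at most $\nu$ distinct wavenumbers occur. The signed sum of the wavenumbers in either iterate is $\equiv k$. This is a nontrivial relation, since its coefficients add up to $1$, so it leaves $O(N^{\nu-1})$ choices. Replacing the $\eta_k$ by Gaussians therefore changes $\mathcal S_2$ by $O(\beta^2t^2/N)$.

\emph{Order two: Gaussian data.} Write $\Phi_s=\Phi_{[0,s]}(\Omega)$ and $T=T_{k,1,2,3}$. The linear term in \eqref{eq-v} is exactly the Wick ordering of the cubic term with respect to the initial law. Hence, with amplitudes that have no superscript taken at time $0$,
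\begin{align*}
z_k^{(1)}(s)&=-\frac{i\beta}N\sum T\,\Phi_s\,\wick{z_{k_1}\overline{z_{k_2}}z_{k_3}},\\
z_k^{(2)}(t)&=-\frac{i\beta}N\sum T\int_0^te^{is\Omega}\Big(2z_{k_1}^{(1)}(s)\,\wick{\overline{z_{k_2}}z_{k_3}}+\overline{z_{k_2}^{(1)}(s)}\,z_{k_1}z_{k_3}\Big)ds .
\end{align*}
The sums run over $k_1-k_2+k_3\equiv k$. By Wick's rule,
\begin{align*}
\E|z_k^{(1)}(t)|^2&=\frac{2\beta^2}{N^2}\sum T^2\,n_{k_1}n_{k_2}n_{k_3}\,|\Phi_t|^2,\\
\E\,\overline{z_k^{(0)}}z_k^{(2)}(t)&=\frac{2\beta^2}{N^2}\sum T^2\big(n_kn_{k_1}n_{k_3}-2n_kn_{k_2}n_{k_3}\big)\int_0^te^{is\Omega}\,\overline{\Phi_s}\,ds .
\end{align*}
Twice the real part of the last integral is $|\Phi_t|^2$. Symmetrizing in $k_1$ and $k_3$, we conclude that for every law allowed in \eqref{DAT},
\[
\mathcal S_2=\frac{2\beta^2}{N^2}\sum F\,|\Phi_t|^2+O(\beta^2t^2/N)=4\pi\beta^2t\,\Big(\K(\nin)(k)+O\big(t^{-1/3}+t/N\big)\Big).
\]
The last step is Proposition \ref{prop-conv}. Since $t/N\lesssim N^{-\epsilon}$ and $4\pi\beta^2=1/\Tkin$, inserting this in \eqref{eq-three} gives \eqref{eq-main}.
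\end{proof}

\begin{thebibliography}{99}

\bibitem{Wu} B. Wu, \emph{Rigorous derivation of the wave kinetic equation for $\beta$-FPUT system}, arXiv preprint, June 2025.

\bibitem{FPU} E. Fermi, J. Pasta and S. Ulam (with M. Tsingou), \emph{Studies of nonlinear problems}, Los Alamos report LA-1940, 1955.

\bibitem{VW} K. Vassilev and B. Wu, \emph{Rigorous derivation of the wave kinetic equation for full $\beta$-FPUT system}, arXiv:2605.19308.

\bibitem{Peierls} R. Peierls, \emph{Zur kinetischen Theorie der W\"armeleitung in Kristallen}, Ann. Phys. 395 (1929).

\bibitem{LS08} J. Lukkarinen and H. Spohn, \emph{Anomalous energy transport in the FPU-$\beta$ chain}, Comm. Pure Appl. Math. 61 (2008).

\bibitem{GLM} P. Germain, J. La and A. Menegaki, \emph{A review on the kinetic theory of oscillator chains}, arXiv:2606.01358.

\bibitem{BGHS} T. Buckmaster, P. Germain, Z. Hani and J. Shatah, \emph{Onset of the wave turbulence description of the longtime behavior of the nonlinear Schr\"odinger equation}, Invent. Math. 225 (2021).

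\bibitem{CG} C. Collot and P. Germain, \emph{On the derivation of the homogeneous kinetic wave equation}, arXiv:1912.10368.

\bibitem{DH21} Y. Deng and Z. Hani, \emph{On the derivation of the wave kinetic equation for NLS}, Forum Math. Pi 9 (2021).

\bibitem{DH23} Y. Deng and Z. Hani, \emph{Full derivation of the wave kinetic equation}, Invent. Math. 233 (2023).

\bibitem{Vas} K. Vassilev, \emph{One-dimensional wave kinetic theory}, arXiv preprint, 2024.

\bibitem{DIP} Y. Deng, A. Ionescu and F. Pusateri, \emph{On the wave turbulence theory of 2D gravity waves, II: propagation of randomness}, arXiv preprint, 2025.

\bibitem{Lu} H. L\"u, \emph{The wave kinetic theory for quasilinear MMT equation}, arXiv:2608.22710.

\bibitem{LM} J. Lukkarinen and M. Marcozzi, \emph{Wick polynomials and time-evolution of cumulants}, J. Math. Phys. 57 (2016).

\bibitem{LMN} J. Lukkarinen, M. Marcozzi and A. Nota, \emph{Summability of joint cumulants of nonindependent lattice fields}, arXiv:1601.08163.

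\bibitem{LPV} J. Lukkarinen, S. Pirnes and A. Vuoksenmaa, \emph{Finite lattice kinetic equations for bosons, fermions, and discrete NLS}, arXiv:2601.10486.

\bibitem{LS11} J. Lukkarinen and H. Spohn, \emph{Weakly nonlinear Schr\"odinger equation with random initial data}, Invent. Math. 183 (2011).

\bibitem{KM} S. Klainerman and M. Machedon, \emph{On the uniqueness of solutions to the Gross--Pitaevskii hierarchy}, Comm. Math. Phys. 279 (2008).

\bibitem{DNY} Y. Deng, A. Nahmod and H. Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022).

\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).

\bibitem{Gub} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. 216 (2004).

\bibitem{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba and J. Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity 18 (2005).

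\end{thebibliography}

\end{document}
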